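\documentclass[prd,amsmath,amssymb]{revtex4}

\begin{document}

\title{Radially stable non-exotic wormholes in Rastall gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rastall gravity admits asymptotically flat wormholes obeying the weak energy condition when its dimensionless parameter lies in the range $1/6<\gamma<1/4$. For every such $\gamma$ we construct smooth wormholes of positive mass that obey the null, weak, strong and dominant energy conditions and are linearly stable against radial perturbations. Their source is an elastic medium with an explicit Lagrangian and with all sound speeds below that of light. For constant redshift function and a sigma-model source, we show that growing radial modes are absent exactly when the wormhole encloses no more volume than flat space. The dominant energy condition guarantees this if and only if $\gamma\geq1/5$. We also prove a limit on further improvement: a wormhole made of a finite non-exotic solid, with sharp surfaces and subluminal shear waves, has infinitely many growing axial modes in every multipole $\ell\geq2$.
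\end{abstract}

\maketitle

\section{Introduction}

A static traversable wormhole in general relativity needs matter that violates the null energy condition \cite{MT}. This requirement can be avoided in Rastall's theory \cite{Rastall}, where the divergence of the energy-momentum tensor is proportional to the gradient of the Ricci scalar. Moradpour, Sadeghnezhad and Hendi \cite{MSH} noticed that the gravitational coupling of the theory is negative for $1/6<\gamma<1/4$. In this range they found asymptotically flat wormholes obeying the weak energy condition, and they left the stability of these solutions open. Further Rastall wormholes were obtained in \cite{Halder}. A reversed coupling plays the same role in linear trace-coupled theories \cite{Rosa,Banerjee}. In one of these, Banerjee {\it et al.} \cite{Banerjee} recently classified the non-exotic wormholes of constant redshift, including examples obeying the dominant energy condition. Those solutions all have zero mass, and their stability is also left open.

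The stability results known to us concern other configurations. Thin shells in Rastall gravity were treated in \cite{Lobo}. For the Ellis geometry with a Rastall scalar field, the equations were found to allow no time-dependent spherical perturbations at all \cite{BBCF}. In general relativity, wormholes supported by a massless ghost scalar are unstable \cite{GGS}. The closest positive result is that of Bronnikov {\it et al.} \cite{BLNS}, who stabilized the Ellis geometry against spherical and axial perturbations using a magnetic field and a fluid of negative density. That model needs sources of both signs, and its geometry violates the dominant energy condition in Rastall gravity as well.

Here we give the source a causal dynamics and perturb it together with the metric. Our main result is a family of smooth wormholes that obey all four energy conditions, can have positive mass, and possess a positive conserved energy for radial perturbations. We also find a necessary and sufficient condition for radial mode stability at constant redshift, which applies to the power-law metrics of \cite{MSH}. Finally, we prove that finite solid bodies are unstable in the axial sector. We do not establish non-spherical stability for any solution.

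Section II recalls the field equations and introduces the source. Section III treats the geometry and the radial perturbation equations. The stability criterion, the stable family and the axial instability are derived in Secs.~IV, V and VI, and Sec.~VII contains our conclusions. We set the speed of light and $8\pi G$ equal to one.

\section{A short account of Rastall theory with an elastic source}

The hypothesis $\nabla_\mu T^{\mu\nu}=\lambda\nabla^\nu R$, together with the Newtonian normalization of \cite{MSH}, gives
\begin{equation}
G_{\mu\nu}+\gamma Rg_{\mu\nu}=\kappa T_{\mu\nu},\qquad \gamma=\kappa\lambda,\qquad \kappa=\frac{4\gamma-1}{6\gamma-1}.
\end{equation}
For $\gamma\neq1/4$ these equations can be written as \cite{MSH,Visser}
\begin{equation}\label{TS}
G_{\mu\nu}=\kappa S_{\mu\nu},\qquad T_{\mu\nu}=S_{\mu\nu}-\gamma S^\alpha{}_\alpha\, g_{\mu\nu}.
\end{equation}
The tensors $S$ and $T$ have the same null components, so a flaring throat can obey the null energy condition only if $\kappa<0$. We therefore assume $1/6<\gamma<1/4$. As in \cite{MSH}, the energy conditions refer to $T^\mu{}_\nu={\rm diag}(-\rho,p_r,p_t,p_t)$.

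A stability analysis requires a law for the matter. Rastall's hypothesis is equivalent to $\nabla_\mu S^{\mu\nu}=0$, and we satisfy it by deriving $S$ from the Lagrangian of an elastic medium \cite{CQ,BS}. Three scalars $X^a$ label the particles, and the Lagrangian is $-\varrho(X,K)/|\kappa|$, where $K^{ab}=g^{\mu\nu}\partial_\mu X^a\partial_\nu X^b$. With $\Sigma=|\kappa|S$, we have
\begin{equation}\label{field}
G_{\mu\nu}=-\Sigma_{\mu\nu},\qquad
\Sigma_{\mu\nu}=2\frac{\partial\varrho}{\partial K^{ab}}\partial_\mu X^a\partial_\nu X^b-\varrho\, g_{\mu\nu}.
\end{equation}
These equations follow from the action $-\int\sqrt{-g}\,(R/2+\varrho)\,d^4x$. Since $dX$ has rank three, the Bianchi identity implies the equations of motion for $X^a$. We write $\Sigma^\mu{}_\nu={\rm diag}(-\varrho,p,q,q)$ and define the radial and tangential inertial densities
\begin{equation}
h_r=\varrho+p=|\kappa|(\rho+p_r),\qquad h_t=\varrho+q=|\kappa|(\rho+p_t).
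\end{equation}

\section{Wormholes and their radial perturbations, general remarks}

\subsection{Geometry and energy conditions}

Consider two copies of the region $r\geq r_0>2M\geq0$ with metric
\begin{equation}\label{metric}
ds^2=-N^2dt^2+\frac{dr^2}{N^2\,[1-P(r)]}+r^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad N^2=1-\frac{2M}{r}.
\end{equation}
Here $P$ is smooth and positive, and $P(r_0)=1$. We define
\begin{equation}
n=-\frac{r}{2P}\frac{dP}{dr},\qquad m=\frac{d\ln N}{d\ln r}=\frac{M}{r-2M},
\end{equation}
and assume $n\geq2$, so that $P\leq(r_0/r)^4$. The shape function is $b=2M+(r-2M)P$, and both ends have ADM mass $M$.

Let $l\in\mathbb R$ be the proper distance from the throat, let a prime denote $\partial_l$, and put $s={\rm sgn}(l)\sqrt{1-P}$. Then
\begin{equation}
r'=Ns,\qquad s'=nNP/r>0 .
\end{equation}
Since $r$ is a smooth function of $s^2$, the two copies join into a smooth wormhole without horizons. Equation (\ref{field}) gives
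\begin{equation}\label{back}
p=\frac{P}{r^2},\qquad h_r=2nN^2p=\frac{2Ns'}{r},\qquad
q=-\frac{1+m}{2}h_r,\qquad h_t=\Big[n\Big(1-\frac{3M}{r}\Big)-1\Big]p .
\end{equation}
From Eq.~(\ref{TS}) we then find
\begin{align}
|\kappa|(\rho-p_r)&=2p\Big\{n\Big[1-4\gamma-(2-6\gamma)\frac Mr\Big]-(1-2\gamma)\Big\},\label{dec}\\
|\kappa|(\rho+p_r+2p_t)&=2p\Big\{2\gamma(2n-1)-(1+6\gamma)\frac{nM}{r}\Big\}.\label{sec}
\end{align}
We take $M\leq r_0/10$. Then $0<h_t<h_r$ and (\ref{sec}) is positive, so the null and strong conditions hold strictly. Also $\rho-p_t>\rho-p_r$. Hence all four energy conditions hold exactly when (\ref{dec}) is non-negative.

\subsection{The supporting medium}

Label the particles by their equilibrium positions $X^a=(l,\theta,\phi)$, and let $\hat g$ be the equilibrium spatial metric. Introduce the strain $E^{ab}=(\hat g^{ab}-K^{ab})/2$ and the positive metric $h_{ab}={\rm diag}(h_r,h_t,h_t)$. Components refer to a $\hat g$-orthonormal frame with the first leg radial. We take
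\begin{equation}\label{law}
\varrho=\tfrac12h_{ab}K^{ab}+\tfrac12mh_r-\tfrac12Q(E),
\end{equation}
where $Q$ is a quadratic form invariant under rotations about the radial direction. All coefficients are fixed functions of $X$.

At $E=0$, Eq.~(\ref{law}) gives $\varrho=\frac12(1+m)h_r+h_t$, which equals $h_r-p$ by (\ref{back}). The stresses are $h_{ab}-\varrho\,\delta_{ab}$. Thus (\ref{metric}) is an exact solution for every $Q$.

For a displacement $\xi^a$, the principal part of $-2\varrho$ is
\[
h_{ab}(\dot\xi^a\dot\xi^b-\partial_i\xi^a\partial_i\xi^b)+Q(\partial_{(a}\xi_{b)}).
\]
The kinetic term is positive. The three squared sound speeds in the direction of a unit vector $k$ are the stationary values, over polarizations $e$, of
\begin{equation}\label{speed}
v^2=1-\frac{Q(k_{(a}e_{b)})}{h_{ab}e^ae^b}.
\end{equation}

\subsection{Radial perturbations}

In comoving coordinates, write the perturbed metric as
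\[
ds^2=-\tilde N^2dt^2+A^2dl^2+\tilde r^2(d\theta^2+\sin^2\theta\,d\phi^2).
\]
This gauge is regular at the throat and leaves its radius free to change. Put $U(l,A,\tilde r)=A\tilde r^2\varrho$. The stresses are given by $\mathcal P=-\partial_AU=\tilde r^2p$ and $\mathcal T=-\partial_{\tilde r}U=2A\tilde rq$. The $tl$ and $ll$ field equations and the radial conservation law are
\begin{align}
&\dot{\tilde r}'=\dot{\tilde r}\,\frac{\tilde N'}{\tilde N}+\tilde r'\frac{\dot A}{A},\label{e1}\\
&\frac{2\tilde r}{\tilde N}\partial_t\frac{\dot{\tilde r}}{\tilde N}+1+\frac{\dot{\tilde r}^2}{\tilde N^2}-\frac{\tilde r'^2}{A^2}-\frac{2\tilde r\tilde r'\tilde N'}{A^2\tilde N}=\mathcal P,\label{e2}\\
&\mathcal P'+\Big(\frac UA+\mathcal P\Big)\frac{\tilde N'}{\tilde N}=\frac{\mathcal T\tilde r'}{A}.\label{e3}
\end{align}
The $tt$ equation is $2\mathcal M'=-U\tilde r'/A$, where $2\mathcal M=\tilde r(1+\dot{\tilde r}^2/\tilde N^2-\tilde r'^2/A^2)$ defines the mass function.

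Set $\tilde r=r(1+\zeta)$, $A=1+a$ and $\tilde N=N(1+\chi)$, and define $\eta=a-(1-m)\zeta$. To first order, Eq.~(\ref{e1}) says that $C=rN(r\zeta'-r'\eta)$ is independent of $t$, and the $tt$ equation says that it is independent of $l$. Since $\delta\mathcal M=\frac12rP\zeta-Cs$, this constant shifts the conserved masses of the two ends by $\mp C$. It vanishes for every mode of non-zero frequency. Throughout, we consider perturbations that preserve the masses, so that
\begin{equation}\label{con}
r\zeta'=r'\eta .
\end{equation}

With $\Theta=\chi'-aN'/N$, Eqs.~(\ref{e2}) and (\ref{e3}) become
\begin{align}
&\frac{2r^2}{N^2}\ddot\zeta-2m(2+m)r'^2\zeta-2rr'\Theta=\delta\mathcal P,\label{l2}\\
&\delta\mathcal P'+\frac{N'}{N}\delta\mathcal P+h_rr^2\Theta=r'\delta\mathcal T+4qm\,rr'\zeta .\label{l3}
\end{align}
Eliminating $\Theta$ and using (\ref{back}), we obtain for $l\neq0$
\begin{equation}\label{puls}
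\frac{h_rr^3}{r'^2}\ddot\zeta+\Big(\frac{N^2\delta\mathcal P}{r'}\Big)'=N^2\delta\mathcal T-N^2m^2h_r\,r\zeta .
\end{equation}
Conversely, let $\zeta$ and $\eta$ be smooth and satisfy (\ref{con}) and (\ref{puls}). Then (\ref{l3}) defines a smooth $\chi$, and (\ref{l2}) holds. The angular field equation follows from the Bianchi identity where $r'\neq0$, and by continuity at the throat.

Equation (\ref{puls}) is the Euler--Lagrange equation of
\begin{equation}
2L=W\dot\zeta^2-N\big(\delta^2U+m^2h_rr^2\zeta^2\big),\qquad W=\frac{h_rr^4}{Nr'^2},
\end{equation}
where $\delta^2U$ is the Hessian of $U$ in $(A,\tilde r)$ evaluated on $(a,r\zeta)$. For the law (\ref{law}), $E={\rm diag}(a,\zeta,\zeta)$ to first order, and
\[
\delta^2U=h_rr^2\big[(a-\zeta)^2+m(2a\zeta+\zeta^2)\big]-r^2Q .
\]
Substituting $a=\eta+(1-m)\zeta$ gives
\begin{equation}\label{L}
2L=W\dot\zeta^2-N^2W\zeta'^2+Nr^2\big(Q-3mh_r\zeta^2\big).
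\end{equation}

\subsection{The master operator}

In both applications below, Eq.~(\ref{L}) leads to
\begin{equation}\label{wave}
W(\ddot\zeta+\Omega^2\zeta)=c^2(N^2W\zeta')'
\end{equation}
with constants $c>0$ and $\Omega\geq0$. The weight $W$ is singular at the throat. We remove the singularity by a Darboux transformation, as was done for ghost scalars in \cite{GGS}. Put
\begin{equation}
x=\int_0^l\frac{dl}{N},\qquad u_0=\frac{r'}{r^2\sqrt{h_r}},\qquad u=\frac{\partial_x\zeta}{u_0}=Nr\sqrt{h_r}\,\eta .
\end{equation}
Then $NW=u_0^{-2}$, and (\ref{wave}) and its derivative read
\begin{align}
\ddot\zeta+\Omega^2\zeta&=c^2(u_0\,\partial_xu-u\,\partial_xu_0),\label{zeq}\\
\ddot u+\Omega^2u&=-c^2Hu,\qquad H=-\partial_x^2+V,\qquad V=\frac{\partial_x^2u_0}{u_0}.\label{ueq}
\end{align}
The potential is smooth, because $u_0$ is odd and has only a simple zero at $x=0$. A regular perturbation is therefore the same as a smooth solution $u$ of (\ref{ueq}) together with a solution $\zeta(t,0)$ of (\ref{zeq}) at $x=0$. We require finite strain energy, $\int|u|^2dx<\infty$.

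The sign of $H$ is decided by the odd function
\begin{equation}\label{F}
F=\frac{r^3}{N^2s}-\int_0^l(3-2m)\frac{r^2}{N}\,dl,\qquad F'=-\frac W2 .
\end{equation}
On $l>0$ it decreases strictly from $+\infty$ to a limit $D$. Since $r^3P\to0$, we may replace $1/s$ by $s$ when taking the limit. Differentiating the resulting expression gives
\begin{equation}\label{D}
D=\int_0^\infty(n-3+2m)\frac{r^2P}{N}\,dl .
\end{equation}
As $\partial_xF=-1/(2u_0^2)$, the smooth even function $\varphi=u_0F$ solves $H\varphi=0$. There are two cases.

(i) If $D\geq0$, then $\varphi>0$. Every test function $w$ satisfies
\begin{equation}\label{pos}
\langle w,Hw\rangle=\int\varphi^2\,|\partial_x(w/\varphi)|^2dx\geq0 .
\end{equation}

(ii) If $D<0$, then $\varphi$ has two zeros, so $\langle w,Hw\rangle<0$ for some test function. On the other hand, $\langle w,Hw\rangle=\int u_0^2|\partial_x(w/u_0)|^2dx\geq0$ whenever $w(0)=0$. The form thus has exactly one negative direction. A partition of unity separating a neighborhood of the throat from the two ends shows that it is bounded below.

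A Schr\"odinger operator on the line, with continuous real potential and bounded below on test functions, is essentially self-adjoint \cite{Hartman}. Hence $H\geq0$ in case (i). In case (ii) its negative spectrum consists of one simple eigenvalue.

\section{Stability of wormholes with constant redshift function}

Take $M=0$ and $Q=0$. The medium is then a sigma model with a positive target metric, and all its waves travel at the speed of light. The target metric $h_{ab}$ is minus the spatial Ricci tensor. The fact that the identity map into a definite Ricci tensor is harmonic is familiar in geometry \cite{DK}. Equations (\ref{F}) and (\ref{D}) become
\begin{equation}\label{vol}
D=\lim_{l\to\infty}\Big(r^3-3\int_0^lr^2dl\Big)=\int_0^\infty(n-3)\,rb\,dl .
\end{equation}
Thus $4\pi D/3$ is the volume of a large Euclidean ball minus the volume between the throat and the sphere of the same area.

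Equation (\ref{L}) gives (\ref{wave}) with $c=1$ and $\Omega=0$. A mode proportional to $e^{\sigma t}$ with ${\rm Re}\,\sigma>0$ has $u\neq0$ by (\ref{zeq}), and it satisfies $Hu=-\sigma^2u$. Conversely, a negative eigenvalue of $H$ yields a regular growing mode through (\ref{zeq}). Cases (i) and (ii) therefore prove the following.

\medskip
\noindent{\bf Result 1.} {\it A wormhole (\ref{metric}) with $M=0$, supported by the sigma model $Q=0$, has no exponentially growing radial mode if $D\geq0$. It has exactly one if $D<0$.}
\medskip

By (\ref{dec}), the dominant energy condition at $M=0$ is $n\geq(1-2\gamma)/(1-4\gamma)$. This lower bound is at least $3$ precisely when $\gamma\geq1/5$. For $1/5\leq\gamma<1/4$, the dominant energy condition therefore implies radial mode stability.

\subsection{The power-law case}

The metrics $b=r_0(r/r_0)^\alpha$ of \cite{MSH} have constant $n=(1-\alpha)/2$, and
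\begin{equation}
V=\frac{(n-1)(n-2)}{r^2}-\frac{n+2}{r^2}\Big(\frac{r_0}{r}\Big)^{2n}.
\end{equation}
As a check, setting $n=1$ in this formula gives the known potential $-3r_0^2/r^4$ of the Ellis wormhole \cite{GGS}.

In our range $\alpha\leq-3$, growing modes are absent exactly for $\alpha\leq-5$. All four energy conditions hold exactly for $\alpha\leq-1/(1-4\gamma)$, which is the Rastall counterpart of a bound in \cite{Banerjee}. If $\gamma<1/5$, the members with $-5<\alpha\leq-1/(1-4\gamma)$ obey all four conditions and are unstable. The threshold $\gamma=1/5$ is therefore sharp.

\subsection{The $\alpha=-5$ case}

The limiting wormhole is also a solution of a standard field theory. Let $\Phi$ be a symmetric matrix in $SU(3)$, that is, a chiral field in $SU(3)/SO(3)$, with Lagrangian $-{\rm tr}(\partial_\mu\Phi^\dagger\partial^\mu\Phi)/(8|\kappa|)$. Let $\Pi_r$ be the projector onto the unit vector of $\mathbb R^3$ with angles $(\theta,\phi)$, and put
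\begin{equation}
\Phi=e^{2i\vartheta}(1-\Pi_r)+e^{-4i\vartheta}\Pi_r,\qquad\cos3\vartheta=s .
\end{equation}
Then
\[
\tfrac14{\rm tr}(d\Phi^\dagger d\Phi)=6\,d\vartheta^2+2\sin^23\vartheta\,(d\theta^2+\sin^2\theta\,d\phi^2).
\]
For $n=3$ we have $\sin^23\vartheta=P$ and $\vartheta'^2=p$, so this metric equals $h_{ab}$ and the gravitational equations hold. By rotational symmetry the chiral field equation has only a $\vartheta$ component, and the Bianchi identity makes that component vanish. Geometrically, space is the Lagrangian catenoid of \cite{HL}, and $\Phi$ is its harmonic Gauss map \cite{RV}.

\section{Stable wormholes with positive mass}

The sigma model is scale invariant. It has the neutral solutions $\zeta=\zeta_1+\zeta_2t$ with constant $\zeta_1,\zeta_2$, so the throat radius can drift. We now choose $Q$ so as to remove this drift and to allow $M>0$. Take
\begin{equation}\label{fam}
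P=\Big(\frac r{r_0}\Big)^{\alpha-1}e^{-\nu(r^2/r_0^2-1)},\qquad \alpha\leq-5,\qquad\nu>0,\qquad0\leq M\leq\frac{r_0}{10}.
\end{equation}
Here $n=(1-\alpha)/2+\nu r^2/r_0^2>3$, so $D>0$. Since $n$ increases with $r$, Eq.~(\ref{dec}) is positive everywhere provided that
\begin{equation}\label{par}
\Big(\frac{1-\alpha}{2}+\nu\Big)\Big[1-4\gamma-(2-6\gamma)\frac{M}{r_0}\Big]>1-2\gamma .
\end{equation}
For every $\gamma\in(1/6,1/4)$ this holds with small $M>0$ and sufficiently negative $\alpha$. One example is $\gamma=1/5$, $M=r_0/10$, $\alpha=-9$, with any $\nu>0$.

\subsection{The elastic law}

Define
\begin{equation}
f_0=\frac{2D}{\int_0^\infty Nh_rr^2dl}>0,\qquad
\Gamma=-2F+f_0\int_0^lNh_rr^2dl,\qquad j=\frac{r'\,\Gamma}{Nh_rr^3}.
\end{equation}
The function $j$ is smooth, since $r'F$ is. Moreover, $\Gamma'=W+f_0Nh_rr^2$ and $\Gamma(\pm\infty)=0$. At large $r$, the ratio $h_r/P$ tends to a positive constant and $\Gamma'=O(r^4P)$. Integrating the Gaussian tail gives $\Gamma=O(r^3P)$, so $j$ is bounded.

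For a general strain, extend the earlier notation by $\zeta=(E_{22}+E_{33})/2$ and $\eta=E_{11}-(1-m)\zeta$. Let $E_\perp=E-{\rm diag}(E_{11},\zeta,\zeta)$. We choose
\begin{equation}\label{Q}
Q=h_r\big[\epsilon\eta^2+2\Omega^2j\,\eta\zeta+(\Omega^2f_0+3m)\zeta^2\big]+\epsilon h_t|E_\perp|^2,
\end{equation}
where $\epsilon$ and $\Omega$ are small positive constants satisfying $\Omega^2\sup j^2<\epsilon f_0$. This inequality makes $Q$ positive definite, so $v^2<1$ by (\ref{speed}).

For a lower bound, note that the strain $k_{(a}e_{b)}$ has $|\zeta|\leq|e|/2$. From $n\geq3$ and $M/r\leq1/10$ we get $mh_r/h_t\leq6/11$ and $h_r/h_t<5$. The term $3mh_r\zeta^2$ is thus at most $\frac9{22}h_t|e|^2$. The other terms are $O(\epsilon+\Omega^2r_0^2)\,h_t|e|^2$, uniformly in position and direction. Since $h_{ab}e^ae^b\geq h_t|e|^2$, sufficiently small $\epsilon$ and $\Omega$ give
\begin{equation}\label{causal}
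\tfrac12<v^2<1
\end{equation}
for every point, direction and polarization.

\subsection{The conserved energy}

Radial perturbations have $E_\perp=0$. By (\ref{con}),
\[
Nh_rr^2(2j\eta\zeta+f_0\zeta^2)=2\Gamma\zeta\zeta'+(\Gamma'-W)\zeta^2=(\Gamma\zeta^2)'-W\zeta^2 .
\]
Inserting (\ref{Q}) into (\ref{L}), we obtain
\begin{equation}
2L=W\dot\zeta^2-(1-\epsilon)N^2W\zeta'^2-\Omega^2W\zeta^2+\Omega^2(\Gamma\zeta^2)' .
\end{equation}
The total derivative does not affect the equation at $l\neq0$. We therefore recover (\ref{wave}) with $c^2=1-\epsilon$. As $D>0$, we have $H\geq0$, and (\ref{ueq}) conserves
\begin{equation}
\mathcal H_1=\|\dot u\|^2+c^2\langle u,Hu\rangle+\Omega^2\|u\|^2 .
\end{equation}

It remains to control the throat radius. Consider
\[
\psi=\varphi-D|u_0|=\frac{|u_0|}{2}\int_{|x|}^\infty\frac{dx}{u_0^2}.
\]
This function decays like a Gaussian and satisfies $H\psi=2D\,\partial_xu_0(0)\,\delta(x)$. Hence
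\[
\int\psi\,Hu\,dx=2D\,\partial_xu_0(0)\,u(0)
\]
for test functions, and by closure on the whole domain of $H$. Combining this identity with (\ref{ueq}) and with (\ref{zeq}) at $x=0$, we find
\begin{equation}
\ddot I+\Omega^2I=0,\qquad I=\int\psi u\,dx-2D\,\zeta(t,0).
\end{equation}
Thus $\mathcal H_2=\dot I^2+\Omega^2I^2$ is also conserved.

By (\ref{pos}), $\mathcal H_1$ bounds $u$ in $L^2$ and locally in $H^1$, and so it bounds $\eta$ locally. Since $D\neq0$, the two energies together bound $\zeta(t,0)$. They then bound $\zeta=\zeta(t,0)+\int_0^xu_0u\,dx$ and $a=\eta+(1-m)\zeta$. We have proved our main result.

\medskip
\noindent{\bf Result 2.} {\it Let $1/6<\gamma<1/4$, and let the parameters satisfy (\ref{fam}) and (\ref{par}). Then (\ref{metric}), with the medium (\ref{law}), (\ref{Q}), is a smooth asymptotically flat traversable wormhole of mass $M$ at each end. It obeys the null, weak, strong and dominant energy conditions strictly, and all its sound speeds satisfy (\ref{causal}). Its mass-preserving linear radial perturbations conserve the positive definite energy $\mathcal H_1+r_0^{-5}\mathcal H_2$, and their frequencies satisfy $\omega^2\geq\Omega^2>0$. For data of finite energy, the changes of areal radius and of radial proper length stay bounded for all time on every compact region, including the throat.}

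\section{Wormholes made of a finite solid}

When $\kappa<0$, gravitational waves and elastic waves carry energies of opposite sign. An oscillating body should then gain amplitude by radiating, as in the Chandrasekhar--Friedman--Schutz mechanism \cite{Chandra,FS}. We now prove that this happens.

In this section the background is any static spherical wormhole
\[
ds^2=N^2(-dt^2+dx^2)+r^2(d\theta^2+\sin^2\theta\,d\phi^2),
\]
and a prime denotes $\partial_x$. An elastic body with an arbitrary spherically symmetric law $\varrho(X,K)$ fills $x_-\leq x\leq x_+$. Its surfaces are free and the two exteriors are Schwarzschild. All coefficients are smooth up to the surfaces, and $N$ and $r$ are $C^1$ across them. We assume that
\begin{equation}\label{hyp}
h_t>0,\qquad 0<c_1<1,\qquad0<c_2<1\qquad\text{on }[x_-,x_+].
\end{equation}
Here $c_1$ and $c_2$ are the speeds of tangentially polarized shear waves traveling radially and tangentially.

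Such bodies exist. In (\ref{metric}), take $M=0$ and $P=1-(r^2-r_0^2)/d^2$ with $d<r_0$, ending where $P=0$. Use the law (\ref{law}) with $Q=\epsilon h_t|E|^2$ and small $\epsilon>0$.

\subsection{The axial equations}

Axial perturbations of elastic stars were formulated in \cite{ST,KS}. We derive the form needed here. It is enough to consider axisymmetric perturbations. In material coordinates these replace $d\phi$ in the metric by $d\phi+\beta$, where $\beta$ is a one-form in $(t,x,\theta)$.

The volume element is unchanged, and $R$ changes by $-\frac14r^2\sin^2\theta\,(d\beta)_{\mu\nu}(d\beta)^{\mu\nu}$. To second order, $\varrho$ changes by
\[
\tfrac12h_tr^2\sin^2\theta\Big(-\frac{\beta_t^2}{N^2}+c_1^2\frac{\beta_x^2}{N^2}+c_2^2\frac{\beta_\theta^2}{r^2}\Big).
\]
Write $\beta=(\beta_0dt+\beta_1dx)Y+\beta_2\,dY$, where $Y$ is the derivative of the Legendre polynomial of degree $\ell\geq2$, evaluated at $\cos\theta$. It satisfies
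\[
\int(\partial_\theta Y)^2\sin^3\theta\,d\theta=(\ell-1)(\ell+2)\int Y^2\sin^3\theta\,d\theta .
\]
Up to a constant factor, the quadratic Lagrangian is therefore
\begin{equation}
\frac{(\dot\beta_1-\beta_0')^2}{\mathcal F}+\mathcal A\big[(\beta_0-\dot\beta_2)^2-(\beta_1-\beta_2')^2\big]-\mathcal B(\beta_0^2-c_1^2\beta_1^2)+\mathcal E\beta_2^2,
\end{equation}
where
\[
\mathcal A=(\ell-1)(\ell+2)r^2,\qquad\mathcal B=2h_tr^4,\qquad\mathcal F=N^2/r^4,\qquad\mathcal E=c_2^2\mathcal{ABF}.
\]

For time dependence $e^{\sigma t}$, introduce the gravitational variables $z=\beta_0-\sigma\beta_2$ and $J=\mathcal A(\beta_1-\beta_2')$. They are built from $d\beta$ and are gauge invariant. The matter variables are $y=\beta_0$ and the traction $\tau=\mathcal Bc_1^2\beta_1$. With $\Pi=(\sigma\beta_1-\beta_0')/\mathcal F$, the Euler--Lagrange equations are
\[
\Pi'=\mathcal By-\mathcal Az,\qquad \sigma\Pi=\tau-J,\qquad J'=\sigma\mathcal Az+\mathcal E\beta_2 .
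\]
For $\sigma\neq0$ they are equivalent to
\begin{equation}\label{sys}
\begin{aligned}
J'&=\sigma\mathcal Az+\frac{\mathcal E}{\sigma}(y-z),&\qquad z'&=\frac{\sigma J}{\mathcal A}-\frac{\mathcal F}{\sigma}(\tau-J),\\
\tau'&=\sigma\mathcal By+\frac{\mathcal E}{\sigma}(y-z),&\qquad y'&=\frac{\sigma\tau}{\mathcal Bc_1^2}-\frac{\mathcal F}{\sigma}(\tau-J).
\end{aligned}
\end{equation}
At $x_\pm$ the quantities $z$, $J$ and $\Pi$ are continuous, and hence $\tau=0$. We define the wave amplitudes
\[
2g_\pm=\sqrt{\mathcal A}\,z\pm J/\sqrt{\mathcal A},\qquad
2f_\pm=\sqrt Z\,y\pm\tau/\sqrt Z,\qquad Z=\mathcal Bc_1 .
\]

Outside the body, $J/r$ obeys the Regge--Wheeler equation, whose potential is integrable. The usual Volterra iteration gives solutions $e^{\mp\sigma x}[1+O(1/\sigma)]$ on the right and left ends, with the corresponding estimate for their derivatives. They depend continuously on $\sigma$ for ${\rm Re}\,\sigma\geq0$ and large $|\sigma|$, and they decay if ${\rm Re}\,\sigma>0$. Matching to them gives
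\begin{equation}\label{bc}
g_+(x_+)=R_+g_-(x_+),\qquad g_-(x_-)=R_-g_+(x_-),\qquad\tau(x_\pm)=0,
\end{equation}
with continuous reflection coefficients $R_\pm(\sigma)=O(1/\sigma)$.

\subsection{The high overtones}

Let $t_g=x_+-x_-$ and $t_s=\int_{x_-}^{x_+}dx/c_1>t_g$. Put $\omega_k=k\pi/t_s$, where $k$ is a large integer and $\ell$ is fixed. We work in the disk $|\sigma-i\omega_k|\leq1/t_s$. At first we regard $R_\pm$ as independent constants bounded by a fixed multiple of $1/k$. All estimates are uniform in these constants.

For $\mathbf v=(g_+,g_-,f_+,f_-)$, the system (\ref{sys}) has the form
\[
\mathbf v'=[\sigma\Lambda+\Lambda_0+O(1/\sigma)]\mathbf v,\qquad\Lambda={\rm diag}(1,-1,1/c_1,-1/c_1),
\]
where $\Lambda_0$ has zero diagonal. The entries of $\Lambda$ are distinct, so a change of basis $1+O(1/\sigma)$ removes $\Lambda_0$. The transfer matrix is then $\exp(\sigma\int\Lambda\,dx)+O(1/k)$.

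Consequently the determinant of the conditions (\ref{bc}) is $2e^{\sigma t_g}\sinh(\sigma t_s)+O(1/k)$. By Rouch\'e's theorem it has exactly one zero in the disk. This zero, $\sigma_k=i\omega_k+O(1/k)$, depends continuously on $R_\pm$. Its eigenfunction can be normalized so that
\begin{equation}\label{eig}
g_\pm=O(1/k),\qquad f_\pm=\tfrac12\exp\Big(\pm i\omega_k\int_{x_-}^x\frac{dx}{c_1}\Big)+O(1/k).
\end{equation}

To find the emitted radiation, set $\bar z=z-d_1y/\sigma^2$ and $\bar J=J-d_2\tau/\sigma^2$, where
\[
d_1=-\mathcal{BF}c_1^2\,\frac{1-c_2^2}{1-c_1^2}<0,\qquad d_2=\frac{\mathcal Ad_1+\mathcal E}{\mathcal B}.
\]
This cancels the matter sources of order $1/\sigma$ and leaves
\[
\bar J'=\Big(\sigma\mathcal A-\frac{\mathcal E}{\sigma}\Big)\bar z-\frac{d_2'\tau}{\sigma^2}+O(k^{-3}),\qquad
\bar z'=\Big(\frac{\sigma}{\mathcal A}+\frac{\mathcal F}{\sigma}\Big)\bar J-\frac{d_1'y}{\sigma^2}+O(k^{-3}).
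\]
By (\ref{eig}), the remaining sources have wave numbers $\pm\omega_k/c_1$, while the homogeneous solutions have wave numbers $\pm\omega_k$. One integration by parts in the variation of constants formula shows that the sources contribute $O(k^{-3})$. The barred amplitudes thus satisfy
\[
\bar g_\pm(x_+)=e^{\pm\sigma t_g}\bar g_\pm(x_-)+O(|\bar g(x_-)|/k)+O(k^{-3}).
\]

At each surface $\tau=0$, so there $g_\pm=\bar g_\pm+d_1\sqrt{\mathcal A}\,y/(2\sigma^2)$. Let $B_\pm>0$ be the values of $\frac12|d_1|\sqrt{\mathcal A/Z}$ at $x_\pm$. Solving (\ref{bc}) for the outgoing amplitudes gives
\begin{align*}
g_-(x_+)&=\omega_k^{-2}\big[(-1)^kB_+-e^{-i\omega_kt_g}B_-\big]+O(k^{-3}),\\
g_+(x_-)&=\omega_k^{-2}\big[B_--(-1)^ke^{-i\omega_kt_g}B_+\big]+O(k^{-3}).
\end{align*}
Each bracket has squared modulus
\begin{equation}
\Delta_k=B_+^2+B_-^2-2B_+B_-\cos k\theta_0,\qquad\theta_0=\pi(1-t_g/t_s)\in(0,\pi).
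\end{equation}
Of any two consecutive integers $k$, at least one has $k\theta_0$ at a distance of at least $\theta_0/2$ from $2\pi\mathbb Z$. We keep only those $k$. For them, $\Delta_k\geq2B_+B_-[1-\cos(\theta_0/2)]>0$.

\subsection{The growth rate}

The system (\ref{sys}) implies the exact identity
\begin{equation}
\big[{\rm Re}(Jz^*-\tau y^*)\big]'={\rm Re}\,\sigma\Big[\mathcal A|z|^2+\frac{|J|^2}{\mathcal A}-\mathcal B|y|^2-\frac{|\tau|^2}{\mathcal Bc_1^2}+\frac{\mathcal F|\tau-J|^2-\mathcal E|y-z|^2}{|\sigma|^2}\Big].
\end{equation}
Integrate it over the body. Since ${\rm Re}(Jz^*)=|g_+|^2-|g_-|^2$, the left side gives
\[
-(1-|R_+|^2)|g_-(x_+)|^2-(1-|R_-|^2)|g_+(x_-)|^2 .
\]
By (\ref{eig}), the right side gives $-[t_s+O(1/k)]\,{\rm Re}\,\sigma_k$. Therefore, for large $k$,
\begin{equation}\label{rate}
{\rm Re}\,\sigma_k=\frac{2\Delta_k}{t_s\,\omega_k^4}+O(k^{-5})>0 .
\end{equation}

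Finally, we restore the true reflection coefficients. By (\ref{rate}), the continuous map $\sigma\mapsto\sigma_k\big(R_+(\sigma),R_-(\sigma)\big)$ sends the closed right half of the disk into its interior. Brouwer's theorem gives a fixed point, which is a growing mode that decays at both spatial infinities. This proves the following.

\medskip
\noindent{\bf Result 3.} {\it For $1/6<\gamma<1/4$, every static spherical wormhole made of a finite elastic body satisfying (\ref{hyp}) has infinitely many exponentially growing axial modes for each $\ell\geq2$. Their growth rates are given by (\ref{rate}).}

\section{Conclusion}

The non-exotic wormholes of Rastall gravity can be made radially stable with a causal source. Throughout the range $1/6<\gamma<1/4$ found in \cite{MSH}, we obtained smooth solutions with positive mass, all four energy conditions, subluminal sound, and a positive conserved energy for radial perturbations. The elastic law of these solutions is inhomogeneous and was chosen for the purpose. For the simpler sigma-model source, radial mode stability is decided by the sign of the volume deficit (\ref{vol}). This gives the sharp thresholds $\alpha=-5$ and $\gamma=1/5$.

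The negative coupling that permits these wormholes also makes every finite solid satisfying (\ref{hyp}) unstable to gravitational radiation. Result 3 does not cover the solutions of Secs.~IV and V, whose matter extends to infinity. We expect the same mechanism to act on the Gaussian profiles (\ref{fam}), although we have not proved it. Whether a non-exotic Rastall wormhole can be stable in all multipoles remains open. Nonlinear stability and the observational status of $\kappa<0$ are also not addressed here.

\end{document}
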